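\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dH}{d_H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand*{\defeq}{\stackrel{\text{def}}{=}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Optimal eigenvalue enclosures from moments]{Optimal eigenvalue enclosures from moments for self-adjoint trace-class operators}
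\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments $\Tr\{O^k\}$ of an operator are often much easier to obtain than its eigenvalues. From the first $n$ moments of a self-adjoint trace-class operator $O$ we construct, for every ordered eigenvalue, an interval that is guaranteed to contain it. The intervals decrease with $n$, and all of them have length at most $C\|O\|_1\log(n)/n^2$, with no assumption on multiplicities, gaps or dimension. We show that no method has a better worst-case rate, even for density matrices; in particular the logarithm is necessary. The approximation of Balka, Homa and Csord\'as was known to converge without a rate, and its worst-case error is at least $1/n$.

For positive semidefinite operators our rigorous lower bound for the minimal eigenvalue has error $\iO(\log^2(n)/n^3)$ instead of order $1/n$, and this is optimal as well. Every non-zero eigenvalue, simple or not, is approximated with super-exponential speed.

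Finally, we determine the accuracy with which moments of absolute error $\eta$ fix the spectrum: it is of order $(\log\log(1/\eta))^3/\log^2(1/\eta)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}
Entropies and many entanglement measures of a quantum state are functions of the spectrum of a self-adjoint trace-class operator $O$. In infinite dimensions one can rarely diagonalize $O$, while the moments $M_k=\Tr\{O^k\}$ can often be calculated or measured. This raises the question of how precisely $M_1,\dots,M_n$ locate the eigenvalues.

Balka, Homa and Csord\'as \cite{BHC} truncate the Fredholm determinant $\det(1+xO)$ at degree $n$, and let $\Lambda_n$ consist of the negative reciprocals of the real roots. Their main theorem says that if all non-zero eigenvalues are simple, then $\Lambda_n$ tends in the Hausdorff metric to the closure of the set of non-zero eigenvalues. Simplicity can be dropped if complex roots are admitted. Neither version comes with a rate.

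For $\lambda_{\min}$, the minimum of $0$ and the eigenvalues, they prove the rate $\exp[-n\log(n)+\iO(n)]$ when it is negative and simple. Given a number $c\geq\|O\|_1$, they also construct increasing lower bounds for $\lambda_{\min}$. The error of these is of order $c/n$ if $O$ is positive semidefinite, and at most $\exp[-(|\lambda_{\min}|/c)n\log(n)+\iO(n)]$ otherwise. In the sequel \cite{HBC} the same authors conjecture that the rate proved for the extremal eigenvalues holds for every non-zero eigenvalue.

Several related problems have been studied. In a known finite dimension, eigenvalue bounds from traces are classical \cite{WS}. Anari, Oveis Gharan, Saberi and Srivastava \cite{AOSS} showed that $n$ power sums determine the largest of $N$ non-negative numbers up to a factor $1+\iO(\log^2(N)/n^2)$ when $n>\log N$, and they proved the lower bound $1+\Omega(\log^2(2N/n)/n^2)$. Hankel matrices of moments are used as positivity tests in entanglement theory \cite{YIG}.

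A probability measure on $[-1,1]$ is determined by $n$ moments up to $\iO(1/n)$ in the Wasserstein distance \cite{KV}. The recent preprint \cite{Thoma} obtains the Wasserstein rate $n^{-2}$ for Thoma measures, which include the weighted measure $\sum_i\lambda_i\delta_{\lambda_i}$ of a density operator. This metric discounts small eigenvalues. Splitting an eigenvalue $2/n$ into two equal halves costs only $2/n^2$, so for the eigenvalues themselves it gives no uniform bound of smaller order than $1/n$.

Our starting point is the Chebyshev--Markov--Stieltjes inequality of the classical moment problem \cite{Akh}, which is also used to bound spectral distribution functions in numerical linear algebra \cite{CTU,GM}. From the analysis of Krylov methods \cite{Saad,Win} we borrow the idea of annihilating the large eigenvalues by polynomial factors and treating the rest with Chebyshev polynomials or the inequality of arithmetic and geometric means. The new ingredients are a localization argument that works uniformly inside the spectrum, and a construction showing that the resulting rates are exact.

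\subsection{Summary of the results and the structure of the paper}
Let $\lambda_1\geq\lambda_2\geq\dots\geq0$ be the positive eigenvalues of $O$ with multiplicities, followed by zeros if there are only finitely many. The negative eigenvalues are handled by passing to $-O$. In Section~\ref{s:spectrum} we define intervals $I_{j,n}=[\ell_{j,n},u_{j,n}]$ such that
\begin{equation*}
\lambda_j\in I_{j,n+1}\subset I_{j,n}\quad\text{for all } j\geq1,\ n\geq2.
\end{equation*}
They are calculated from the Hankel matrix of $M_2,\dots,M_n$, and no estimate of $\|O\|_1$ is needed as input. Writing $|I|$ for length and $C$ for an absolute constant, we prove the following for every self-adjoint trace-class operator $O$.
\begin{enumerate}[(i)]
\item \label{i:1} All eigenvalues are enclosed at a uniform rate:
\begin{equation*}
\sup_{j\geq1}|I_{j,n}|\leq C\|O\|_1\frac{\log n}{n^2}.
\end{equation*}
\item \label{i:2} If $\lambda_j=\dots=\lambda_{j+r-1}>0$ has multiplicity $r$, then the intersection of the corresponding $r$ intervals has length at most $\exp[-n\log(n)+\iO(n)]$, and each of them has length at most $\exp[-\frac12n\log(n)+\iO(n)]$.
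\item \label{i:3} If $O$ is positive semidefinite, then the resulting lower bound for $\lambda_{\min}$ is at least $-C\|O\|_1\log^2(n)/n^3$.
\end{enumerate}
Statement \eqref{i:1} is our main result, Theorem~\ref{t:main}, which also covers Hilbert--Schmidt operators. It gives the same rate in the Hausdorff metric. Statements \eqref{i:2} and \eqref{i:3} are proved in Sections~\ref{s:ind} and~\ref{s:min}.

In Section~\ref{s:opt} we construct pairs of matrices with the same first $n$ moments. They show that no method improves \eqref{i:1} or \eqref{i:3} by more than a constant factor, or \eqref{i:2} by more than the $\iO(n)$ term, in the worst case.

In Appendix~\ref{app:A} we show that the worst-case error of $\Lambda_n$ on density matrices is at least $1/n$. We also show that the conjecture of \cite{HBC}, read as a statement about $\Lambda_n$ for all self-adjoint trace-class operators, holds for simple eigenvalues and can fail for multiple ones. Appendix~\ref{app:B} extends \eqref{i:1} to inexact moments.

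\section{Preliminaries}

Throughout, $O$ is a self-adjoint Hilbert--Schmidt operator on a separable complex Hilbert space. Let $\Sigma=\Sigma(O)$ consist of its eigenvalues and $0$. Let $\mu$ be the measure on $\RR^*=\RR\setminus\{0\}$ that gives each non-zero eigenvalue its multiplicity as mass. Then
\begin{equation*}
M_k=\int x^k\dd\mu\quad(k\geq2),\qquad \|O\|_p^p=\int|x|^p\dd\mu\quad(p>0),
\end{equation*}
and $O$ is trace-class if $\|O\|_1<\infty$; in that case the first formula also holds for $k=1$. As $\mu$ is integer-valued, for $t>0$ we have
\begin{equation}\label{eq:count}
\lambda_j\geq t\iff\mu([t,\infty))\geq j,\qquad \lambda_j>t\iff\mu((t,\infty))>j-1.
\end{equation}
The \emph{Hausdorff distance} $\dH$ of two non-empty compact sets is the least $\delta$ such that each of them lies in the closed $\delta$-neighborhood of the other. A \emph{density matrix} is a positive semidefinite matrix of trace $1$.

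The number of known moments is $n\geq2$, and we always write $m=\lfloor n/2\rfloor$. Let $\iP_m$ be the space of real polynomials $P$ with $\deg P\leq m$ and $P(0)=0$. For $P\in\iP_m$ put
\begin{equation*}
\|P\|_\mu^2\defeq\int P^2\dd\mu=\Tr\{P(O)^2\}.
\end{equation*}
This is a linear combination of $M_2,\dots,M_{2m}$.

We use the following standard properties of the Chebyshev polynomials $T_k$, see \cite{Riv}. We have $|T_k|\leq1$ on $[-1,1]$, and $|T_k|\leq(2\rho)^k$ on $[-\rho,\rho]$ if $\rho\geq1$. If $k$ is odd, then $T_k(0)=0$ and $|T_k'(0)|=k$. Furthermore,
\begin{equation}\label{eq:gen}
2T_k\Big(\frac{z+z^{-1}}{2}\Big)=z^k+z^{-k},\qquad \log(1-2xz+z^2)=-2\sum_{k\geq1}\frac{T_k(x)}{k}z^k,
\end{equation}
and the formula $T_k^{(i)}(1)=\prod_{l=0}^{i-1}\frac{k^2-l^2}{2l+1}$ gives
\begin{equation}\label{eq:taylor}
T_k(1+y)=\sum_{i\geq0}t_{k,i}y^i\quad\text{with}\quad0\leq t_{k,i}\leq\frac{(2k^2)^i}{(2i)!}.
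\end{equation}

\section{Approximating the spectrum}\label{s:spectrum}

\subsection{The intervals \texorpdfstring{$I_{j,n}$}{I(j,n)} and their calculation}

\begin{definition}\label{d:I}
Let $\iM_n$ be the set of positive Borel measures $\nu$ on $\RR^*$, not necessarily finite, such that $\int x^k\dd\nu=M_k$ for $2\leq k\leq2m$. For $t>0$ let
\begin{equation*}
U_n(t)\defeq\sup_{\nu\in\iM_n}\nu([t,\infty)),\qquad V_n(t)\defeq\inf_{\nu\in\iM_n}\nu((t,\infty)).
\end{equation*}
With the convention $\sup\emptyset=0$, define $I_{j,n}=[\ell_{j,n},u_{j,n}]$ by
\begin{equation*}
\ell_{j,n}\defeq\sup\{t>0:V_n(t)>j-1\},\qquad u_{j,n}\defeq\sup\{t>0:U_n(t)\geq j\}.
\end{equation*}
\end{definition}

The functions $U_n,V_n$ are non-increasing, and both endpoints are non-increasing in $j$. Multiplying $O$ by a positive number multiplies the intervals by the same number.

\begin{claim}\label{c:nested}
We have $\lambda_j\in I_{j,n+1}\subset I_{j,n}$ and $u_{j,n}\leq\|O\|_2/\sqrt j$.
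\end{claim}

\begin{proof}
Use \eqref{eq:count} with $\mu\in\iM_{n+1}\subset\iM_n$, and the inequality $U_n(t)\leq M_2/t^2$.
\end{proof}

A \emph{quadrature} is a pair $(X,\nu)$, where $X\subset\RR^*$ has at most $m$ elements, called \emph{nodes}, and $\nu\in\iM_n$ is concentrated on $X$. Nodes of mass zero are allowed. The next fact is a version of the Chebyshev--Markov--Stieltjes inequality \cite{Akh}. We recall the classical proof, since $\mu$ may have infinite mass.

\begin{fact}\label{f:CMS}
All but finitely many $t>0$ are nodes of some quadrature. If $t>0$ is a node of the quadrature $(X,\nu)$, then
\begin{equation}\label{eq:CMS}
U_n(t)=\nu([t,\infty))\quad\text{and}\quad V_n(t)=\nu((t,\infty)).
\end{equation}
\end{fact}

\begin{proof}
If $\mu$ has fewer than $m$ atoms, take $\nu=\mu$ and let $X$ consist of the atoms and $t$. Otherwise the Hankel matrix $H=(M_{i+k})_{i,k=1}^m$ is positive definite, and
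\begin{equation*}
K(x,t)\defeq(1,x,\dots,x^{m-1})H^{-1}(1,t,\dots,t^{m-1})^\top
\end{equation*}
is the reproducing kernel of the polynomials of degree less than $m$ in $L^2(\sigma)$, where $\mathrm{d}\sigma=x^2\dd\mu$. The coefficients of $x^0$ and $x^{m-1}$ in $K$ are non-zero polynomials in $t$. Exclude their roots. Then $\omega(x)=(x-t)K(x,t)$ has degree $m$, does not vanish at $0$, and is orthogonal in $L^2(\sigma)$ to all polynomials of degree at most $m-2$.

If $\omega$ had a non-real or multiple root, we could write $\omega=\omega_1\omega_2$ with a quadratic $\omega_1\geq0$. Then $\int\omega_1\omega_2^2\dd\sigma=0$, which is impossible, as the integrand has at most $m-1$ distinct real roots. So the roots of $\omega$ form an $m$-element set $X\subset\RR^*$. Let $L_y$, $y\in X$, be its Lagrange basis. Division by $\omega$ shows that
\begin{equation*}
\int f\dd\sigma=\sum_{y\in X}w_yf(y)\quad\text{if }\deg f\leq2m-2,\quad\text{where }w_y=\int L_y\dd\sigma.
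\end{equation*}
Taking $f=L_yL_{y'}$ we see that $w_y>0$ and that the $L_y/\sqrt{w_y}$ are orthonormal, whence $w_y=1/K(y,y)$. Thus the masses $\nu(\{y\})=w_y/y^2$ define a quadrature.

Now we prove \eqref{eq:CMS}. Let $d=|X|$ and $Y=X\cup\{0\}$. By Hermite interpolation there is a polynomial $P$ of degree at most $2d$ with $P=\mathbf 1_{[t,\infty)}$ on $Y$ and $P'=0$ on $Y\setminus\{t\}$. It is not constant. By Rolle's theorem $P'$ also vanishes in each of the $d$ gaps of $Y$, except possibly in the one ending at $t$. This gives $2d-1$ roots of $P'$, so they are simple and there are no others. Hence $P$ increases on the gap ending at $t$, and by alternation its local minima are exactly the points of $Y\setminus\{t\}$. Therefore $P\geq\mathbf 1_{[t,\infty)}$ on $\RR$. Since $P(0)=P'(0)=0$, every $\nu'\in\iM_n$ satisfies
\begin{equation*}
\nu'([t,\infty))\leq\int P\dd\nu'=\int P\dd\nu=\nu([t,\infty)).
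\end{equation*}
This is the first equation. The second one is trivial if $t=\max Y$. Otherwise the mirror image of the construction gives $\widetilde P\geq\mathbf 1_{(-\infty,t]}$, and we argue in the same way with $1-\widetilde P\leq\mathbf 1_{(t,\infty)}$.
\end{proof}

The proof also shows how to calculate the intervals. If $H$ is invertible, then for all but finitely many $t>0$ we have
\begin{equation*}
V_n(t)=\sum_{y>t:\ K(y,t)=0}\frac{1}{y^2K(y,y)},\qquad U_n(t)=V_n(t)+\frac{1}{t^2K(t,t)},
\end{equation*}
and the endpoints are found by bisection. If $H$ is singular, then $\mu$ has fewer than $m$ atoms and \eqref{eq:CMS} gives $I_{j,n}=\{\lambda_j\}$. The atoms are then the roots of the non-zero polynomial of least degree whose coefficient vector lies in $\ker H$, and their multiplicities solve a Vandermonde system.

\subsection{The scale \texorpdfstring{$a_k$}{a(k)} and a Gaussian example}
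The speed of convergence is governed by the following quantity. It only enters the analysis.

\begin{definition}
For an integer $k\geq1$ let
\begin{equation*}
a_k\defeq\inf\Big\{a>0:\int\min\{1,x^2/a^2\}\dd\mu\leq k\Big\}.
\end{equation*}
\end{definition}

For $0<p\leq2$ we have $\min\{1,x^2\}\leq|x|^p$, so
\begin{equation}\label{eq:ak}
a_k\leq\|O\|_p\,k^{-1/p}.
\end{equation}
For smooth kernels $a_k$ can be much smaller. The Gaussian operators in \cite[Subsection~3.2]{BHC} have eigenvalues $(1-\beta)\beta^i$, $i\geq0$, with $|\beta|<1$. Bounding the first $k-1$ terms of the integral by $1$ and summing the others, we get
\begin{equation*}
a_k\leq|\beta|^{k-1}\sqrt{(1-\beta)/(1+\beta)}.
\end{equation*}
For these operators Theorem~\ref{t:main} below gives exponential convergence, uniformly over the whole spectrum.

\subsection{The speed of convergence}
The goal of this subsection is the following theorem.

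\begin{theorem}\label{t:main}
Let $k\geq2$ and $n\geq18k$ be integers. Then
\begin{equation}\label{eq:main}
|I_{j,n}|\leq200\,a_k\frac{\log k}{k}\quad\text{for all }j\geq1.
\end{equation}
Consequently, for each $0<p\leq2$ there is a constant $C_p$, depending only on $p$, such that
\begin{equation}\label{eq:mainp}
\sup_{j\geq1}|I_{j,n}|\leq C_p\|O\|_p\frac{\log n}{n^{1+1/p}}\quad\text{for all }n\geq2.
\end{equation}
\end{theorem}

First we need a lemma. Part (a) alone only excludes points that are far from every eigenvalue. Part (b) will let us work where the eigenvalues are dense.

\begin{lemma}\label{l:key}
Let $P\in\iP_m$ and let $j,r,b$ be positive integers.
\begin{enumerate}[(a)]
\item If $\ell_{j,n}<t<u_{j+r-1,n}$, then $rP(t)^2\leq\|P\|_\mu^2$.
\item Let $h>0$ and $[x_0-h,x_0+h]\subset(\ell_{j,n},u_{j,n})$. If $Q(x)=\big(\frac{x-x_0}{h}\big)^bP(x)$ has degree at most $m$, then $|P(x_0)|\leq\|Q\|_\mu$.
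\end{enumerate}
\end{lemma}

\begin{proof}
(a) By continuity and Fact~\ref{f:CMS} we may assume that $t$ is a node of a quadrature $(X,\nu)$. We have $U_n(t)\geq j+r-1$ and $V_n(t)\leq j-1$, so \eqref{eq:CMS} yields $\nu(\{t\})\geq r$. Hence $rP(t)^2\leq\int P^2\dd\nu=\|P\|_\mu^2$.

(b) A quadrature $(X,\nu)$ has at most one node in $(\ell_{j,n},u_{j,n})$. Indeed, two such nodes $t'<t$ would give
\begin{equation*}
j\leq U_n(t)=\nu([t,\infty))\leq\nu((t',\infty))=V_n(t')\leq j-1.
\end{equation*}
Choose a quadrature with a node in $(x_0+h,u_{j,n})$. It has no node in $[x_0-h,x_0+h]$, so $|P|\leq|Q|$ on $X$. Using (a) with $r=1$ we obtain
\begin{equation*}
P(x_0)^2\leq\|P\|_\mu^2=\int P^2\dd\nu\leq\int Q^2\dd\nu=\|Q\|_\mu^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It is enough to prove \eqref{eq:main} with an arbitrary $a>a_k$ in place of $a_k$. After dividing $O$ by $a$ we may assume that
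\begin{equation}\label{eq:norm}
\int\min\{1,x^2\}\dd\mu\leq k,
\end{equation}
and we need to show that $|I_{j,n}|\leq200\log(k)/k$.

Let $b=\lfloor\frac32\log k\rfloor+1$. As $k\geq2$, we have $b\leq\min\{k,3\log k\}$. Let $s$ be the largest odd integer not exceeding $k/b$, and put $h=4e/s$. Then $3s\geq s+2>k/b$, so
\begin{equation*}
2h\leq\frac{24eb}{k}\leq\frac{72e\log k}{k}<\frac{200\log k}{k}.
\end{equation*}
Assume to the contrary that $|I_{j,n}|>2h$, and let $x_0$ be the midpoint of $I_{j,n}$. Then $[x_0-h,x_0+h]\subset(\ell_{j,n},u_{j,n})$, and in particular $x_0>h$.

Let $E$ be the set of eigenvalues $\xi$ with $|\xi|>1$ and $|\xi-x_0|>4$. By \eqref{eq:norm} it has at most $k$ elements. Writing $y=x-x_0$, define
\begin{equation*}
G(x)=\prod_{\xi\in E}\Big(1-\frac{y^2}{(\xi-x_0)^2}\Big),\qquad
Z(x)=\begin{cases}x/x_0&\text{if }x_0\leq3,\\(1-y^2/x_0^2)^{3k}&\text{if }x_0>3,\end{cases}
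\end{equation*}
and
\begin{equation*}
F(x)=T_s(y/4)^b\,G(x)Z(x).
\end{equation*}
Then $G(x_0)=Z(x_0)=1$, $Z(0)=0$, and $\deg F\leq k+2k+6k\leq m$. We claim that
\begin{equation}\label{eq:F}
|F(x)|\leq k\min\{1,|x|\}\quad\text{for every eigenvalue }x.
\end{equation}
Since $F$ vanishes on $E$, we may assume that $|x|\leq1$ or $|y|\leq4$. Note that
\begin{equation}\label{eq:near}
|F(x)|\leq|Z(x)|\quad\text{if }|y|\leq4,
\end{equation}
because there $|T_s(y/4)|\leq1$ and all factors of $G$ lie in $[0,1]$.

\emph{Case 1: $x_0\leq3$.} Now $|x|\leq1$ implies $|y|\leq4$, so in any case $|y|\leq4$ and $|x|\leq7$. By \eqref{eq:near},
\begin{equation*}
|F(x)|\leq\frac{|x|}{h}\leq\frac{7s}{4e}\min\{1,|x|\}\leq k\min\{1,|x|\}.
\end{equation*}

\emph{Case 2: $x_0>3$ and $|x|>1$.} Then $|y|\leq4$, so $y^2/x_0^2<2$ and \eqref{eq:near} gives $|F(x)|\leq1$.

\emph{Case 3: $x_0>3$ and $|x|\leq1$.} Put $\rho=(x_0+1)/4>1$, so that $|y|\leq4\rho$. We have
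\begin{equation*}
|T_s(y/4)|^b\leq(2\rho)^k,\qquad|G(x)|\leq\rho^{2k},
\end{equation*}
and
\begin{equation*}
\Big|1-\frac{y^2}{x_0^2}\Big|=\frac{|x|\,|2x_0-x|}{x_0^2}\leq|x|\frac{2x_0+1}{x_0^2}.
\end{equation*}
Since $\rho(2x_0+1)/x_0^2=\frac14(1+1/x_0)(2+1/x_0)\leq\frac79$, it follows that
\begin{equation*}
|F(x)|\leq\big(2(7/9)^3\big)^k|x|^{3k}=(686/729)^k|x|^{3k}\leq|x|.
\end{equation*}
This proves \eqref{eq:F}.

Let $Q=e^{-b}F$. As $s$ is odd, $P=Q/(y/h)^b$ is a polynomial. It belongs to $\iP_m$, and $|P(x_0)|=(sh/(4e))^b=1$. Lemma~\ref{l:key}(b), \eqref{eq:F} and \eqref{eq:norm} now yield
\begin{equation*}
1\leq\|Q\|_\mu^2\leq e^{-2b}k^3<1.
\end{equation*}
This contradiction proves \eqref{eq:main}.

Finally, for $n\geq36$ we get \eqref{eq:mainp} from \eqref{eq:main} and \eqref{eq:ak} with $k=\lfloor n/18\rfloor$. For $n<36$ it follows from $u_{j,n}\leq\|O\|_2\leq\|O\|_p$.
\end{proof}

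Applying the theorem and Claim~\ref{c:nested} to both $O$ and $-O$, we obtain a quantitative counterpart of the main theorem of \cite{BHC}.

\begin{corollary}\label{c:Haus}
Let $O$ be self-adjoint and trace-class. The compact sets
\begin{equation*}
\Sigma_n\defeq\{0\}\cup\bigcup_{j\geq1}I_{j,n}(O)\cup\bigcup_{j\geq1}\big(-I_{j,n}(-O)\big)
\end{equation*}
depend only on $M_2,\dots,M_n$, decrease with $n$, contain $\Sigma$, and satisfy
\begin{equation*}
\dH(\Sigma_n,\Sigma)\leq C_1\|O\|_1\frac{\log n}{n^2}.
\end{equation*}
\end{corollary}

\begin{remark}
If $O$ has infinite rank, then $\Sigma$ is the closure of the set of non-zero eigenvalues, which is the set approximated in \cite{BHC}. If $O$ has finite rank, then all intervals are single points for large $n$. Theorem~\ref{t:main} says more than Corollary~\ref{c:Haus}, as it also keeps track of multiplicities.
\end{remark}

\section{Approximation of individual eigenvalues}\label{s:ind}

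The intervals around a fixed non-zero eigenvalue shrink much faster than the uniform rate. The eigenvalue need not be extremal or simple.

\begin{theorem}\label{t:ind}
Let $L=\|O\|_1<\infty$, and let $\lambda=\lambda_j=\dots=\lambda_{j+r-1}>0$ have multiplicity $r$. Put $\gamma=\dist(\lambda,\Sigma\setminus\{\lambda\})$ and $d=m-1$. If $d\geq8L/\gamma$, then for $j\leq i<j+r$ we have
\begin{equation}\label{eq:ind1}
|I_{i,n}|\leq4L\Big(\frac{2L}{\gamma d}\Big)^{d}=\exp\big[-\tfrac12n\log(n)+\iO(n)\big].
\end{equation}
The intersection $[\ell_{j,n},u_{j+r-1,n}]$ of these intervals contains $\lambda$, and
\begin{equation}\label{eq:ind2}
u_{j+r-1,n}-\ell_{j,n}\leq\frac{25dL^2}{\gamma}\Big(\frac{2L}{\gamma d}\Big)^{2d}=\exp[-n\log(n)+\iO(n)].
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=(2L/(\gamma d))^d$. Let $\xi_1,\xi_2,\dots$ be the non-zero eigenvalues different from $\lambda$, listed with multiplicities by decreasing modulus and followed by zeros if necessary. Then $\gamma\leq\lambda\leq L$ and $\gamma\leq|\lambda-\xi_l|\leq L$. Define
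\begin{equation*}
Q(x)=\frac x\lambda\prod_{l=1}^{d-1}\frac{x-\xi_l}{\lambda-\xi_l}.
\end{equation*}
For $l<d\leq l'$ we have $|\xi_{l'}-\xi_l|\leq2|\xi_l|$. So the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:Qsmall}
\sum_{l\geq1}|Q(\xi_l)|\leq\Big(\frac2\gamma\Big)^d|\xi_1|\cdots|\xi_{d-1}|\sum_{l\geq d}|\xi_l|\leq\tau.
\end{equation}
On the other hand, $Q(\lambda)=1$ and
\begin{equation}\label{eq:Qlarge}
Q(\lambda+\delta)\geq(1-|\delta|/\gamma)^d\geq1-d|\delta|/\gamma\quad\text{if }|\delta|\leq\gamma.
\end{equation}

First we prove \eqref{eq:ind1}. Let $\lambda+\delta$ be an interior point of $I_{i,n}$ with $|\delta|\leq\gamma/(2d)$, and let $P(x)=(x-\lambda)Q(x)$. Lemma~\ref{l:key}(a), \eqref{eq:Qsmall} and \eqref{eq:Qlarge} yield
\begin{equation*}
|\delta|/2\leq|P(\lambda+\delta)|\leq\|P\|_\mu\leq L\tau.
\end{equation*}
The assumption on $d$ implies $4dL\tau/\gamma\leq d^24^{-d}/2<1$, that is, $2L\tau<\gamma/(2d)$. As $I_{i,n}$ is an interval containing $\lambda$, it must lie in $[\lambda-2L\tau,\lambda+2L\tau]$.

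Now we prove \eqref{eq:ind2}. Let $\ell_{j,n}<\lambda+\delta<u_{j+r-1,n}$. By the first part, $z=d|\delta|/\gamma\leq1/2$. Let
\begin{equation*}
P(x)=\Big(1\pm\frac{4d(x-\lambda)}{\gamma}\Big)Q(x),
\end{equation*}
where the sign is that of $\delta$. By \eqref{eq:Qlarge} we have $P(\lambda+\delta)\geq(1+4z)(1-z)\geq1+z$. Since $P(\lambda)=1$, Lemma~\ref{l:key}(a) and \eqref{eq:Qsmall} give
\begin{equation*}
r(1+2z)\leq rP(\lambda+\delta)^2\leq\|P\|_\mu^2\leq r+(5dL/\gamma)^2\tau^2.
\end{equation*}
Thus $2|\delta|\leq25dL^2\tau^2/\gamma$, and \eqref{eq:ind2} follows.
\end{proof}

\section{A monotone approximation of the minimal eigenvalue}\label{s:min}

We have $\lambda_{\min}=-\lambda_1(-O)$, which suggests the following definition.

\begin{definition}
For $n\geq2$ let $\underline\lambda_n\defeq-u_{1,n}(-O)$.
\end{definition}

By Claim~\ref{c:nested} and Theorem~\ref{t:main} the sequence $\underline\lambda_n$ increases to $\lambda_{\min}$. Suppose that $O$ is trace-class and $\lambda_{\min}<0$ has multiplicity $r$. Then Theorem~\ref{t:ind} bounds the error by $\exp[-\alpha n\log(n)+\iO(n)]$, where $\alpha=1$ if $r=1$ and $\alpha=1/2$ otherwise. The exponent proved in \cite[Section~6]{BHC} is $\alpha=|\lambda_{\min}|/c\leq1/r$. The next theorem treats the remaining case, where the error in \cite{BHC} is of order $c/n$. Its proof combines the Chebyshev test of \cite{AOSS} with the annihilation of large eigenvalues.

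\begin{theorem}\label{t:psd}
Let $O$ be positive semidefinite. If $k\geq2$ and $n\geq4k+2$, then $|\underline\lambda_n|\leq6a_k\log^2(k)/k^2$. In particular, with an absolute constant $C$,
\begin{equation*}
|\underline\lambda_n|\leq C\|O\|_1\frac{\log^2n}{n^3}\quad\text{for all }n\geq2.
\end{equation*}
\end{theorem}

\begin{proof}
In this proof $\mu$ and the intervals refer to $-O$. So $\mu$ is concentrated on $(-\infty,0)$ and $\ell_{1,n}=0$. By scaling we may assume \eqref{eq:norm}, and we need to show that every $0<t<u_{1,n}$ satisfies $t\leq6\log^2(k)/k^2$. Let
\begin{equation*}
P(x)=\frac xt\,T_k(1+2x)\prod_{\xi}\frac{x-\xi}{t-\xi},
\end{equation*}
where $\xi$ runs over the at most $k$ eigenvalues of $-O$ below $-1$. Then $P\in\iP_m$, and $|P(x)|\leq|x|/t$ on $[-1,0]$. Hence Lemma~\ref{l:key}(a) and \eqref{eq:norm} give
\begin{equation*}
T_k(1+2t)=P(t)\leq\|P\|_\mu\leq\sqrt k/t.
\end{equation*}
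Write $t=\sinh^2\phi$ with $\phi>0$. Then $T_k(1+2t)=\cosh(2k\phi)$, so $\phi^2e^{2k\phi}\leq2\sqrt k$. The left-hand side is increasing in $\phi$, and at $\phi=2\log(k)/k$ it equals $4k^2\log^2k>2\sqrt k$. Therefore $\phi<2\log(k)/k<1$, and
\begin{equation*}
t\leq(1.2\,\phi)^2\leq6\log^2(k)/k^2.
\end{equation*}
The last statement follows from \eqref{eq:ak} with $k=\lfloor(n-2)/4\rfloor$ if $n\geq10$, and from Claim~\ref{c:nested} otherwise.
\end{proof}

\begin{remark}
For trace-class $O$ the sums $\sum_j\ell_{j,n}(-O)$ are increasing lower bounds for the negativity $\sum_j\lambda_j(-O)$. By \eqref{eq:main} and \eqref{eq:ak}, for $k\geq2$ and $n\geq18k$ their error is at most
\begin{equation*}
200\|O\|_1\frac{\log k}{k}+\sum_{j>k}\lambda_j(-O),
\end{equation*}
which tends to zero as $k\to\infty$. Adding the analogous sums for $O$ approximates $\|O\|_1$.
\end{remark}

\section{Optimality of the rates}\label{s:opt}

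A method that only uses $M_1,\dots,M_n$ returns the same output for two operators sharing these moments. So an estimate errs on one of them by at least half of their discrepancy, and a rigorous enclosure has to cover all of it. We construct such pairs.

\begin{theorem}\label{t:opt}
There is an absolute constant $c_0>0$ with the following property. For every $n\geq9$ and each statement below, there are real diagonal matrices $O,O'$ of equal size that satisfy it and have $\Tr\{O^k\}=\Tr\{(O')^k\}$ for $1\leq k\leq n$.
\begin{enumerate}[(a)]
\item Both are density matrices of size at most $6n$ with eigenvalues at most $1/n$, and $\dH(\Sigma(O),\Sigma(O'))\geq c_0\log(n)/n^2$.
\item $O$ is a density matrix, $\|O'\|_1\leq2$, and $\lambda_{\min}(O')\leq-c_0\log^2(n)/n^3$.
\item For a prescribed $r\geq1$, both have $1$-norm at most $r+1$, the number $1$ is an eigenvalue of $O$ of multiplicity $r$, the other eigenvalues of $O$ lie in $[-\frac12,\frac12]$, and
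\begin{equation*}
\lambda_1(O')-\lambda_1(O)\geq\begin{cases}(5n)^{-n-1}&\text{if }r=1,\\(5n)^{-n/2-1}&\text{if }r\geq2.\end{cases}
\end{equation*}
\end{enumerate}
\end{theorem}

In (a) both matrices have $p$-norm at most $(6n)^{1/p}/n$, and $\sup_j|\lambda_j(O)-\lambda_j(O')|$ is at least the Hausdorff distance. Hence \eqref{eq:mainp} is sharp for every $0<p\leq2$, and so is Corollary~\ref{c:Haus}. Part (b) matches Theorem~\ref{t:psd}. Part (c) matches Theorem~\ref{t:ind}, since $L$ and $1/\gamma$ stay bounded as $n\to\infty$.

The following lemma turns approximately equal moments into equal ones. It is a variant of a known device from the theory of equal-weight quadrature, compare \cite{Kui}. Let $z_1,\dots,z_{n+1}\in(-1,1)$ be the roots of $T_{n+1}$.

\begin{lemma}\label{l:corr}
Let $\Phi$ be a real linear functional on the polynomials of degree at most $n$ such that
\begin{equation}\label{eq:Phi}
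\Phi(1)=0\quad\text{and}\quad\sum_{k=1}^n\frac{|\Phi(T_k)|}{k}\leq\frac13.
\end{equation}
Then there are $x_1,\dots,x_{n+1}\in(-1,1)$ such that $\sum_if(x_i)=\sum_if(z_i)+\Phi(f)$ whenever $\deg f\leq n$.
\end{lemma}

\begin{proof}
Define real numbers $\alpha_k$ by
\begin{equation*}
\sum_{k\geq0}\alpha_kz^k=\exp\Big(-2\sum_{k=1}^n\frac{\Phi(T_k)}{k}z^k\Big).
\end{equation*}
Then $\alpha_0=1$ and $\sum_{k\geq1}|\alpha_k|\leq e^{2/3}-1<1$. So $W=\sum_{k=0}^n\alpha_kT_{n+1-k}$ has the sign of $T_{n+1}$ at the $n+2$ points of $[-1,1]$ where $|T_{n+1}|=1$. These signs alternate, hence $W(x)=2^n\prod_{i=1}^{n+1}(x-x_i)$ with $x_i\in(-1,1)$. Substitute $x=(z+z^{-1})/2$ and multiply by $2z^{n+1}$. By \eqref{eq:gen} we get
\begin{equation*}
\prod_{i=1}^{n+1}(1-2x_iz+z^2)=\sum_{k=0}^n\alpha_k\big(z^k+z^{2n+2-k}\big)=\sum_{k\geq0}\alpha_kz^k+\iO(z^{n+1}).
\end{equation*}
Taking logarithms and using \eqref{eq:gen} again gives $\sum_iT_k(x_i)=\Phi(T_k)$ for $1\leq k\leq n$. The case $\Phi=0$ shows that $\sum_iT_k(z_i)=0$ for these $k$. Thus the required identity holds on the basis $T_0,\dots,T_n$.
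\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
We use the lemma in the following way. Let $A_0,B_0$ be finite multisets of reals such that
\begin{equation*}
\Phi(f)=\sum_{x\in A_0}f(x)-\sum_{x\in B_0}f(x)
\end{equation*}
satisfies \eqref{eq:Phi}. Add the points $z_i$ to $A_0$ and the points $x_i$ to $B_0$. The resulting \emph{completions} $A,B$ satisfy
\begin{equation}\label{eq:AB}
\sum_{x\in A}f(x)=\sum_{x\in B}f(x)\quad\text{if }\deg f\leq n.
\end{equation}

First we construct the pair needed for (a) and (b). Put
\begin{equation*}
d=\lfloor\log_9n\rfloor\geq\tfrac12\log_9n\quad\text{and}\quad\epsilon=\frac{d^2}{128n^2}.
\end{equation*}
For $\deg f<d$, Newton's forward difference formula reads
\begin{equation*}
f(2d)=\sum_{l=0}^{d-1}\binom{2d}{l}\sum_{i=0}^l(-1)^{l-i}\binom li f(i)=\sum_{i=0}^{d-1}\kappa_if(i).
\end{equation*}
The $\kappa_i$ defined in this way are integers, and $\sum_i|\kappa_i|\leq\sum_l\binom{2d}l2^l\leq9^d\leq n$. Let $y_i=1+\epsilon i/(2d)$. Let $B_0$ contain $y_i$ with multiplicity $\kappa_i$ whenever $\kappa_i>0$. Let $A_0$ contain $y_i$ with multiplicity $|\kappa_i|$ whenever $\kappa_i<0$, together with one copy of $y_{2d}=1+\epsilon$.

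Then $\Phi$ vanishes on polynomials of degree less than $d$. In particular $|A_0|=|B_0|\leq9^d$. Both multisets lie in $[1,1+\epsilon]$, so $|\Phi((x-1)^i)|\leq9^d\epsilon^i$. By \eqref{eq:taylor} and $(2i)!\geq(2d/e)^{2i}$ for $i\geq d$, we obtain for $1\leq k\leq n$ that
\begin{equation*}
|\Phi(T_k)|\leq9^d\sum_{i\geq d}\frac{(2k^2\epsilon)^i}{(2i)!}\leq9^d\sum_{i\geq d}\Big(\frac{ek}{16n}\Big)^{2i}\leq\frac kn\,9^d\sum_{i\geq d}34^{-i}<\frac{k}{3n}.
\end{equation*}
So \eqref{eq:Phi} holds. The completions $A,B$ have a common size $N$ with $n+1\leq N\leq2n+1$. One point of $A$ equals $1+\epsilon$, and all other points of $A$ and $B$ lie in $(-1,1+\epsilon/2)$.

(a) Let $O'$ have the $2N$ eigenvalues
\begin{equation*}
\frac{3\pm\sqrt{1+\epsilon-x}}{6N},\quad x\in A,
\end{equation*}
and define $O$ from $B$ in the same way. All eigenvalues lie in $[\frac1{6N},\frac5{6N}]$, and both traces are $1$. Since $(3+\sqrt w)^k+(3-\sqrt w)^k$ is a polynomial in $w$ of degree at most $k/2$, the moments agree by \eqref{eq:AB}. The number $\frac3{6N}$ is an eigenvalue of $O'$, and its distance from $\Sigma(O)$ is at least
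\begin{equation*}
\frac{\sqrt{\epsilon/2}}{6N}=\frac{d}{96nN}\geq\frac{d}{288n^2}.
\end{equation*}

(b) Let $S=\sum_{x\in A}(1+\epsilon/2-x)$. Exactly one term is negative, and it equals $-\epsilon/2$. As $\sum_iz_i=0$, we have $n\leq S\leq3N\leq9n$. Let $O'$ and $O$ have the eigenvalues $(1+\epsilon/2-x)/S$, where $x$ runs over $A$ and $B$, respectively. By \eqref{eq:AB} the moments agree and $O$ is a density matrix. Moreover, $\|O'\|_1=1+\epsilon/S\leq2$ and
\begin{equation*}
\lambda_{\min}(O')=-\frac{\epsilon}{2S}\leq-\frac{d^2}{2304n^3}.
\end{equation*}

(c) Let $R=2n+2$, so that $2(R+2)\leq5n$. The polynomial $T_k$ has leading coefficient $2^{k-1}$ and all its roots are in $(-1,1)$. Hence the product rule gives
\begin{equation*}
|T_k'(x)|,\ |T_k''(x)|\leq k(5n)^{k-1}\quad\text{for }|x|\leq R+1\text{ and }1\leq k\leq n.
\end{equation*}
If $r=1$, let $\Delta=(5n)^{-n}$, $A_0=\{R+\Delta\}$ and $B_0=\{R\}$. If $r\geq2$, let $\Delta=(5n)^{-n/2}$, let $B_0$ consist of $r$ copies of $R$, and obtain $A_0$ by replacing two of them with $R\pm\Delta$. In both cases $|\Phi(T_k)|\leq k(5n)^{k-1-n}\leq k/(5n)$, so \eqref{eq:Phi} holds. Let $O'$ and $O$ have the eigenvalues $x/R$, where $x$ runs over the completions $A$ and $B$, respectively. The $n+1$ added points contribute at most $1/2$ to the $1$-norms, and $\lambda_1(O')-\lambda_1(O)=\Delta/R\geq\Delta/(5n)$. This proves (c).
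\end{proof}

\begin{remark}
For the pair used in (a) and (b), the positive multisets $A+1$ and $B+1$ have the same first $n$ power sums, and the ratio of their maxima is $1+\Omega(\log^2(n)/n^2)$. After padding with zeros, this shows that the upper bound of \cite{AOSS} quoted in the introduction is sharp for $2n+1\leq N\leq n^2$. For $N$ proportional to $n$ the lower bound in \cite{AOSS} is $1+\Omega(1/n^2)$.
\end{remark}

\section{Discussion and conclusions}

On the unit ball of the self-adjoint trace class, $n$ moments determine the ordered eigenvalues with worst-case error of exact order $\log(n)/n^2$. For a density operator they rule out negative eigenvalues down to the exact order $\log^2(n)/n^3$. Both rates are attained by one family of nested, rigorous enclosures, which needs no information besides the moments. In the extremal examples the logarithms come from a few eigenvalues of high multiplicity, which mask a nearby simple one.

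Some limitations should be kept in mind. Optimality is meant in the worst case, and the extremal matrices depend on $n$. For a particular operator with quickly decaying spectrum, the uncertified estimate $\Lambda_n$ may be closer to the leading eigenvalues than our endpoints. The constants in Theorem~\ref{t:ind} depend on the spectral gap, whereas the estimate for the monotone bound in \cite{BHC} does not. The constant in Theorem~\ref{t:main} is large and has not been optimized, although it plays no role in calculating the intervals. We have not tested the method numerically.

\appendix

\section{Comparison with the truncated determinant}\label{app:A}

Let $O$ be self-adjoint and trace-class, and write
\begin{equation*}
g(x)=\det(1+xO)=\sum_{k\geq0}e_kx^k,\qquad g_n(x)=\sum_{k=0}^ne_kx^k.
\end{equation*}
Then $|e_k|\leq\|O\|_1^k/k!$, see \cite[Lemma~3.3]{Simon}. As in \cite{BHC}, let $\Gamma_n$ consist of the numbers $-1/x$, where $x$ runs over the complex roots of $g_n$. Then $\Lambda_n=\Gamma_n\cap\RR$. Let $\Lambda$ be the closure of the set of non-zero eigenvalues. Distances to the empty set are infinite.

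\begin{theorem}\leavevmode
\begin{enumerate}[(a)]
\item For every $n$, the suprema of $\dH(\Lambda_n,\Lambda)$ and of $\dH(\Gamma_n,\Lambda)$ over density matrices with simple eigenvalues are at least $1/n$.
\item If $\lambda\neq0$ is a simple eigenvalue, then $\dist(\lambda,\Lambda_n)\leq\exp[-n\log(n)+\iO(n)]$.
\item If $\lambda\neq0$ is a multiple eigenvalue and $\dist(\lambda,\Gamma_n)\leq\exp[-n\log(n)+\iO(n)]$, then $\|O\|_p<\infty$ for all $p>1/2$. Thus this rate fails at $\lambda=1$ for the operator with eigenvalues $1,1,2^{-3/2},3^{-3/2},\dots$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the eigenvalues $2i/(N(N+1))$, $1\leq i\leq N$, and let $N\to\infty$. Then $M_1=1$ and $M_k\to0$ for $k\geq2$, so by Newton's identities $g_n$ tends to $\sum_{k\leq n}x^k/k!$ coefficientwise. By the Enestr\"om--Kakeya theorem the roots of this polynomial have modulus at most $n$. Hence every point of $\Gamma_n$ has modulus at least $1/n-o(1)$, while $\Lambda\subset[0,2/N]$.

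(b) Let $\theta=-1/\lambda$ and $R_n=g-g_n$. By the bound on $e_k$, uniformly on compact subsets of $\CC$ we have
\begin{equation}\label{eq:Rn}
|R_n|+|R_n'|\leq\exp[-n\log(n)+\iO(n)].
\end{equation}
Now the argument of \cite[Section~4]{BHC} applies. Since $g(\theta)=0\neq g'(\theta)$, for large $n$ the polynomial $g_n$ changes sign between the points $\theta\pm\exp[-n\log(n)+Cn]$, provided that $C$ is large enough.

(c) By assumption, for large $n$ the polynomial $g_n$ has a root $\theta_n$ with $|\theta_n-\theta|\leq\exp[-n\log(n)+\iO(n)]$. We have $R_n(\theta_n)=g(\theta_n)$ and $g(\theta)=g'(\theta)=0$, so \eqref{eq:Rn} gives
\begin{equation*}
|R_n(\theta)|\leq|g(\theta_n)|+|R_n(\theta)-R_n(\theta_n)|\leq\exp[-2n\log(n)+\iO(n)].
\end{equation*}
As $e_n\theta^n=R_{n-1}(\theta)-R_n(\theta)$, a bound of the same form holds for $|e_n|$. Hence the entire function $g$ has order at most $1/2$. The exponent of convergence of its zeros does not exceed its order \cite[Chapter~2]{Boas}, which is the assertion. The example has $\|O\|_{2/3}=\infty$.
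\end{proof}

\section{Stability of the approximation}\label{app:B}

Inexact moments need not be the moments of any operator, so $\iM_n$ might be empty. A small explicit correction removes this problem, and $\iO(n\log n)$ correct digits suffice to retain the optimal rate. As before, $z_1,\dots,z_{n+1}$ are the roots of $T_{n+1}$.

\begin{theorem}\label{t:noise}
Let $\|O\|_1\leq1$ and $n\geq2$. Assume that the real numbers $\widehat M_k$ satisfy $|\widehat M_k-M_k|\leq(3n^2)^{-n}$ for $1\leq k\leq n$. Then
\begin{equation*}
\widetilde M_k\defeq\widehat M_k+\sum_{i=1}^{n+1}(z_i/n^2)^k,\quad1\leq k\leq n,
\end{equation*}
are moments of a self-adjoint trace-class operator. The intervals $[\widetilde\ell_{j,n},\widetilde u_{j,n}]$ calculated from them satisfy, for all $j\geq1$,
\begin{equation*}
\widetilde\ell_{j,n}-n^{-2}\leq\lambda_j(O)\leq\widetilde u_{j,n}\quad\text{and}\quad\widetilde u_{j,n}-\widetilde\ell_{j,n}\leq2C_1\frac{\log n}{n^2}.
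\end{equation*}
\end{theorem}

\begin{proof}
Define $\Phi(1)=0$ and $\Phi(x^k)=n^{2k}(\widehat M_k-M_k)$, so that $|\Phi(x^k)|\leq3^{-n}$ for $1\leq k\leq n$. By the recursion $T_{k+1}=2xT_k-T_{k-1}$, the absolute values of the coefficients of $T_k$ sum to at most $3^{k-1}$ for $k\geq1$. Since $3^{k-1}/k\leq3^{n-1}/n$, condition \eqref{eq:Phi} holds.

Let $x_i$ be given by Lemma~\ref{l:corr}, and let $D=\diag(x_i/n^2)$. Then $\widetilde M_k=\Tr\{(O\oplus D)^k\}$ and $\|O\oplus D\|_1\leq2$. Moreover,
\begin{equation*}
\lambda_j(O)\leq\lambda_j(O\oplus D)\leq\max\{\lambda_j(O),n^{-2}\}.
\end{equation*}
It remains to apply Claim~\ref{c:nested} and Theorem~\ref{t:main} to $O\oplus D$.
\end{proof}

\begin{corollary}
Let $\psi(\eta)$ be the supremum of $\sup_j|\lambda_j(O)-\lambda_j(O')|$ over all self-adjoint $O,O'$ of $1$-norm at most $1$ whose moments of every order differ by at most $\eta$. As $\eta\to0+$, up to constant factors
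\begin{equation*}
\psi(\eta)\asymp\frac{(\log\log(1/\eta))^3}{\log^2(1/\eta)}.
\end{equation*}
\end{corollary}

\begin{proof}
For the upper bound take the largest $n$ with $(3n^2)^{-n}\geq\eta$. Apply Theorem~\ref{t:noise} to both $O$ and $O'$, with the same data $\widehat M_k=\Tr\{O^k\}$. This gives $\psi(\eta)=\iO(\log(n)/n^2)$.

For the lower bound take the least $n$ with $n^{-n}\leq\eta$, and the pair from Theorem~\ref{t:opt}(a). Its moments agree up to order $n$, and all later ones lie in $[0,n^{-n}]$. Hence $\psi(\eta)\geq c_0\log(n)/n^2$.

In both cases $n\asymp\log(1/\eta)/\log\log(1/\eta)$, and the statement follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHC} R.~Balka, G.~Homa, and A.~Csord\'as, Effective eigenvalue approximation from moments for self-adjoint trace-class operators, \emph{Prog. Theor. Exp. Phys.} \textbf{2026}, 123A01; arXiv:2407.04478.

\bibitem{HBC} G.~Homa, R.~Balka, and A.~Csord\'as, Calculation of spectral properties of poly-Gaussian operators without diagonalization, preprint, arXiv:2612.32356.

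\bibitem{WS} H.~Wolkowicz and G.~P.~H.~Styan, Bounds for eigenvalues using traces, \emph{Linear Algebra Appl.} \textbf{29} (1980), 471--506.

\bibitem{AOSS} N.~Anari, S.~Oveis Gharan, A.~Saberi, and N.~Srivastava, Approximating the largest root and applications to interlacing families, \emph{Proceedings of SODA 2018}; arXiv:1704.03892.

\bibitem{YIG} X.-D.~Yu, S.~Imai, and O.~G\"uhne, Optimal entanglement certification from moments of the partial transpose, \emph{Phys. Rev. Lett.} \textbf{127} (2021), 060504.

\bibitem{KV} W.~Kong and G.~Valiant, Spectrum estimation from samples, \emph{Ann. Statist.} \textbf{45} (2017), 2218--2247.

\bibitem{Thoma} \emph{Recovery of Thoma parameters from cycle values and Schur functors}, preprint, arXiv:2612.46390.

\bibitem{Akh} N.~I.~Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver \& Boyd, 1965.

\bibitem{CTU} T.~Chen, T.~Trogdon, and S.~Ubaru, Analysis of stochastic Lanczos quadrature for spectrum approximation, \emph{Proceedings of ICML 2021}.

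\bibitem{GM} G.~H.~Golub and G.~Meurant, \emph{Matrices, Moments and Quadrature with Applications}, Princeton University Press, 2010.

\bibitem{Saad} Y.~Saad, On the rates of convergence of the Lanczos and the block-Lanczos methods, \emph{SIAM J. Numer. Anal.} \textbf{17} (1980), 687--706.

\bibitem{Win} R.~Winther, Some superlinear convergence results for the conjugate gradient method, \emph{SIAM J. Numer. Anal.} \textbf{17} (1980), 14--17.

\bibitem{Riv} T.~J.~Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.

\bibitem{Kui} A.~Kuijlaars, Chebyshev-type quadrature and partial sums of the exponential series, \emph{Math. Comp.} \textbf{64} (1995), 251--263.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.

\end{thebibliography}

\end{document}
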